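# Intersections of two spheres in a sphere: a short proof of the realization theorem for pairs of $n$-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two $(n+2)$-spheres in $S^{n+4}$ that cross along an $n$-sphere determine two $n$-knots, one in each sphere. Ogasa proved that the Arf invariant and the signature are the only obstructions to prescribing these knots. We give a shorter proof. We write the two spheres down by one formula in the boundary of a product $U\times D^2$, and then attach handles away from them to turn the product into a ball. Neither pass-moves nor the classification of knot cobordism is needed.

## 1. Introduction and main result

Suppose that two embedded $(n+2)$-spheres $S_1,S_2\subset S^{n+4}$, with $n\ge1$, meet transversely in an $n$-sphere $M$. Then $M$ is a knot in $S_1$ and a possibly different knot in $S_2$. How different can the two knots be?

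All manifolds below are smooth. An *$n$-knot* is an oriented submanifold of the oriented sphere $S^{n+2}$ that is PL homeomorphic to $S^n$.

**Definition 1.1.** Oriented submanifolds $S_1,S_2$ of an $(n+4)$-manifold $X$ *realize* a pair of $n$-knots $(K_1,K_2)$ if they meet transversely and $M=S_1\cap S_2$ can be oriented so that $(S_i,M)\cong(S^{n+2},K_i)$ as oriented pairs, for $i=1,2$. The pair is *realizable* if this can be done with $X=S^{n+4}$.

One may insist, as in [O1], that $M$ carry the intersection orientation. This changes nothing, because reflecting $S^{n+4}$ reverses that orientation.

**Theorem 1.2** (Ogasa [O1, Ch. I, Theorem 3.1; Ch. II, Theorem 1.3]). *Let $n\ge 1$. The pair $(K_1,K_2)$ is realizable exactly when*

$$
(*)\qquad
\begin{cases}
\text{no condition} & \text{for } n \text{ even},\\
\operatorname{Arf}(K_1)=\operatorname{Arf}(K_2) & \text{for } n=4m+1,\\
\sigma(K_1)=\sigma(K_2) & \text{for } n=4m+3.
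\end{cases}
$$

For odd $n$, the proof in [O1] introduces high-dimensional pass-moves, uses them to change a Seifert matrix entry by entry, and carries out each move by an embedded surgery. It relies on Levine's classification of knot cobordism for $n\ge3$ and on Kauffman's pass-move theorem for $n=1$.

We modify the ambient manifold instead of the knots. Condition $(*)$ makes the knots concordant in some $(n+3)$-manifold $U$, and spinning the concordance realizes the pair in $\partial(U\times D^2)$. The homology of $U$ can be concentrated in the middle dimension and carried by spheres that miss the concordance. These spheres may have double points in $U$, but in $U\times S^1$ they embed by general position. Attaching handles along them turns $U\times D^2$ into a ball.

The argument treats all odd $n$ together. The results it quotes (Facts A–C below, and the framed cobordism groups in dimensions 2 and 4) concern abstract manifolds, not knots. For even $n$ we use Kervaire's slice theorem, as [O1] does. We do not address the further results of [O1] on pass-moves or on the knot types of $S_1$ and $S_2$.

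Several ingredients come from earlier work.

- Ogasa spins an ordinary concordance around one of the two spheres in [O1, Ch. II, Lemma 3.3] and [O3, §5]. This is a form of Artin's spinning.
- The cobordism in §4, and the use of evenness of intersection forms, are also Ogasa's [O1, Ch. II, §§4–5]. A spin version for $n=1$ is in [O2].
- Attaching a thickened cobordism to a Seifert hypersurface goes back to Kervaire [K], and surgery on the exterior is standard in codimension two [CS].
- For $n=1$, Lemma 3.3 is a variant of the known fact that knots with Arf invariant zero are stably slice; see [CN].

What is added here is the step of spinning first and repairing the ambient manifold afterwards.

In §2 we restate $(*)$ in terms of framed cobordism. For odd $n$, sufficiency is proved in §3 and necessity in §4. Even $n$ is treated in §5.

## 2. Framed cobordism of Seifert hypersurfaces

A *Seifert hypersurface* for $K$ is a compact connected oriented $F\subset S^{n+2}$ with $\partial F=K$. If $n=4m+3$, then $\sigma(K)$ is the signature of $F$. If $n=4m+1$, then $\operatorname{Arf}(K)$ is the Arf invariant of the nonsingular quadratic form
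$$q_F(x)=\operatorname{lk}(x,x^+)\bmod 2$$
on $H_{2m+1}(F;\mathbb Z_2)$, where $x^+$ is a normal push-off of $x$. Neither invariant depends on $F$ [L].

**Note.** In [O1] the Arf invariant is computed on integral homology modulo torsion, which gives the same value. Indeed, $q_F$ vanishes on the mod 2 image $T$ of the torsion subgroup. By duality $T^\perp$ is the image of all integral classes, and passing to $T^\perp/T$ preserves the Arf invariant.

A *framing* is a trivialization of the stable tangent bundle, up to homotopy. We frame $F$ by restricting the framing of $D^{n+3}$. Every framing of the oriented sphere $S^{n+2}$ induces this same framing, since $F$ lies in the contractible complement of a point.

**Definition 2.1.** Seifert hypersurfaces $F_1,F_2$ for $K_1,K_2$ are *framed cobordant* if there is a compact connected framed $(n+2)$-manifold $W$ with
$$\partial W=F_1\cup A\cup(-F_2),$$
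inducing the given framings on $F_1$ and $-F_2$, where $A\cong K_1\times[0,1]$ joins $K_1$ to $K_2$. We regard $W$ as having corners along $K_1$ and $K_2$.

**Theorem 2.2.** *Let $n$ be odd, and let $F_i$ be any Seifert hypersurface for $K_i$. Then $F_1$ and $F_2$ are framed cobordant if and only if $(*)$ holds.*

The following lemma serves both here and in §3.

**Lemma 2.3.** *Given $W$ as in Definition 2.1, there is a closed connected stably parallelizable $(n+3)$-manifold $Z$ containing $W\times[-1,1]$ and two disjoint balls $D_1,D_2$, such that $W\times[-1,1]$ meets $D_i$ exactly in a bicollar $F_i\times[-1,1]$ of $F_i\subset S^{n+2}=\partial D_i$.*

*Proof.* Glue $W\times[-1,1]$ to two balls along these bicollars. Its framing extends over the balls, by the definition of the framing of $F_i$. Add an exterior collar to obtain a smooth framed manifold $Y$, and let $Z$ be the double $\partial(Y\times[0,1])$. ∎

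*Proof of Theorem 2.2, "only if".* For $n=4m+3$ we have $0=\sigma(\partial W)=\sigma(F_1)-\sigma(F_2)$.

Let $n=4m+1$, and use $\mathbb Z_2$ coefficients. By duality, the kernel of
$$H_{2m+1}(F_1)\oplus H_{2m+1}(F_2)=H_{2m+1}(\partial W)\longrightarrow H_{2m+1}(W)$$
is half-dimensional. It therefore suffices to show that $q_{F_1}\oplus q_{F_2}$ vanishes on this kernel.

Let $x_i$ be cycles in $F_i$ with $x_1+x_2=\partial y$ for a chain $y$ in $W$. In the manifold $Z$ of Lemma 2.3, choose chains $z_i,z_i'$ in $D_i$, in general position, with boundaries $x_i\times0$ and $x_i\times1$. The cycles
$$z_1+(y\times 0)+z_2\qquad\text{and}\qquad z_1'+(y\times1)+z_2'$$
are homologous. They meet only inside the balls, so their intersection number is
$$z_1\cdot z_1'+z_2\cdot z_2'=q_{F_1}(x_1)+q_{F_2}(x_2).$$
This self-intersection number is zero by Wu's formula, since $Z$ is stably parallelizable. ∎

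For the converse we recall two classical theorems.

**Fact A** (Smale; see [M, §9]). A compact simply connected $h$-cobordism of dimension at least 6 is a product. A compact contractible manifold of dimension at least 6 with simply connected boundary is diffeomorphic to a ball.

**Fact B** ([KM]; [Br, §II.1]). A compact connected framed manifold $F$ of even dimension at least 6, bounded by a homotopy sphere, has an invariant $c(F)$. It is the signature if $4\mid\dim F$, and the Kervaire invariant in $\mathbb Z_2$ otherwise. It satisfies $c(F_1\natural(-F_2))=c(F_1)-c(F_2)$. If $c(F)=0$, then framed surgeries in the interior make $F$ contractible.

For $n=3$ put $c(F)=\sigma(F)$. For $n=1$ the framing extends over the capped-off surface, since $w_2=0$, and we let $c(F)$ be the resulting class in $\Omega_2^{\rm fr}\cong\mathbb Z_2$.

**Claim.** *If $c(F_1)=c(F_2)$, then $F_1$ and $F_2$ are framed cobordant.*

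*Proof.* For $n\ge5$, apply Fact B to
$$F_1\natural(-F_2)=F_1\cup(D^n\times[0,1])\cup(-F_2).$$
The trace $W$ of the surgeries has boundary $F_1\cup A\cup(-F_2)$, where $A$ is a contractible manifold with the $n$-handle $D^n\times[0,1]$ attached. Each $K_i$ runs once over this handle. So $A$ is a simply connected $h$-cobordism, and it is a product by Fact A.

For $n=1,3$ the $K_i$ are standard spheres, and we form $N=F_1\cup(S^n\times[0,1])\cup(-F_2)$. If $n=1$, then $N$ is framed and represents $c(F_1)-c(F_2)=0$. If $n=3$, the framings extend over the complement of a point. The remaining obstruction is detected by $p_1(N)=3\sigma(N)=0$ [MK], so $N$ is framed, and it bounds because $\Omega_4^{\rm fr}=0$. ∎

*Proof of Theorem 2.2, "if".* For $n=4m+3$ this is the Claim.

For $n=4m+1$, the Claim and the "only if" part show that $\operatorname{Arf}(\partial F)$ is a function of $c(F)\in\mathbb Z_2$. This function takes both values, on the unknot and on a knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ (such a knot exists in each of these dimensions [L]). Hence it is injective. Thus $(*)$ gives $c(F_1)=c(F_2)$, and the Claim applies. ∎

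## 3. A sufficient condition for realizing odd-dimensional pairs

**Proposition 3.1.** *If $n$ is odd and $(*)$ holds, then $(K_1,K_2)$ is realizable.*

Let $U$ be a compact connected $(n+3)$-manifold with $K_1\subset S^{n+2}=\partial U$. A *concordance from $K_1$ to $K_2$ in $U$* consists of

- a ball $D\subset\operatorname{int}U$ with $K_2\subset S^{n+2}=\partial D$, and
- a neat submanifold $A\cong K_1\times[0,1]$ of $U\setminus\operatorname{int}D$ whose ends are $K_1$ and $K_2$, with matching orientations.

Its *exterior* $E$ is $U\setminus\operatorname{int}D$ with an open tubular neighborhood of $A$ removed.

The proposition follows from two lemmas. The first holds for every $n\geq1$.

**Lemma 3.2.** *Given a concordance from $K_1$ to $K_2$ in $U$, the pair $(K_1,K_2)$ is realized in*
$$\partial(U\times D^2)=(\partial U\times D^2)\cup(U\times S^1)$$
*by spheres disjoint from $\operatorname{int}E\times S^1$.*

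**Lemma 3.3.** *Let $n+3=2j$ with $j\ge 2$, and assume $(*)$. Then there is a concordance from $K_1$ to $K_2$ in some $U$ such that:*

1. *$U$ is simply connected, and its reduced homology is free and concentrated in degree $j$;*
2. *$E$ is stably parallelizable, and $\pi_j(E)\to H_j(U)$ is onto.*

*Proof of Proposition 3.1.* Take $U$ from Lemma 3.3 and $S_1,S_2\subset\partial(U\times D^2)$ from Lemma 3.2.

Represent a basis of $H_j(U)$ by maps $S^j\to\operatorname{int}E$. In the $(2j+1)$-manifold $\operatorname{int}E\times S^1$, general position makes these maps disjoint embeddings. Their normal bundles are stably trivial and have rank $j+1>j$, so they are trivial. Attach $(j+1)$-handles to $U\times D^2$ along these spheres, with any framings, and call the result $P$.

By (1), $P$ is simply connected and acyclic, hence contractible. The manifold $\partial(U\times D^2)$ is simply connected by van Kampen's theorem. So is $\partial P$, because the surgered spheres have dimension at least 2 and codimension at least 3. As $\dim P=n+5\ge6$, Fact A shows that $P$ is a ball.

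The handles miss $S_1\cup S_2$. These spheres therefore realize $(K_1,K_2)$ in $\partial P\cong S^{n+4}$. ∎

*Proof of Lemma 3.2.* The Pontryagin–Thom construction on a Seifert hypersurface gives a smooth map $\varphi\colon\partial D\setminus K_2\to S^1$ and a tubular neighborhood $K_2\times D^2\subset\partial D$ on which $\varphi(p,r\zeta)=\zeta$, for $r>0$ and $\zeta\in S^1$.

Let $\Gamma\subset\partial D\times S^1$ be the closure of the graph of $\varphi$. Near $K_2\times S^1$ it consists of the points $((p,r\zeta),\zeta)$ with $r\ge0$. Thus $\Gamma$ is a copy of the exterior of the knot $K_2$, its boundary is $K_2\times S^1$, and the circles $p\times S^1$ are meridians. Put
$$S_1=\partial U\times\{0\},\qquad S_2=\Gamma\cup(A\times S^1)\cup(K_1\times D^2).$$

To smooth $S_2$, take $A$ to be a product in collars of $\partial U$ and $\partial D$. The corner along $K_1\times S^1$ is rounded together with the corner of $U\times D^2$. Near $K_2\times S^1$, let $t$ be the collar coordinate of $\partial D$. There $S_2$ is the image of $K_2\times S^1\times\{r,t\ge0,\ rt=0\}$ under the embedding
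$$(p,\zeta,r,t)\longmapsto((p,r\zeta),t,\zeta).$$
We round this corner in the $(r,t)$-plane, staying over the tubular neighborhood of $A$. Both $S_1$ and $S_2$ then miss $\operatorname{int}E\times S^1$.

The two manifolds meet transversely in $M=K_1\times\{0\}$, and $(S_1,M)=(S^{n+2},K_1)$. Now identify $A$ with $K_2\times[0,1]$. The last two pieces of $S_2$ form the product of $K_2$ with the disc $([0,1]\times S^1)\cup D^2$. This product has core $M$ and is attached to $\Gamma$ by the identity of $K_2\times S^1$, so it restores the tubular neighborhood of $K_2$. Hence $(S_2,M)\cong(S^{n+2},K_2)$.

Orient each $S_i$ by these identifications. The two resulting orientations of $M$ agree, because the ends of $A$ have matching orientations. ∎

For the second lemma we recall surgery below the middle dimension.

**Fact C** ([W, Theorem 1.2]). Let $E$ be a compact stably parallelizable $2j$-manifold and $g\colon E\to S^1$ a map. Finitely many surgeries in the interior of $E$ make $g$ $j$-connected, while keeping $E$ stably parallelizable and leaving $g|_{\partial E}$ unchanged.

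*Proof of Lemma 3.3.* Theorem 2.2 gives $W$, and Lemma 2.3 gives $Z$. Put $U=Z\setminus\operatorname{int}D_1$ and $D=D_2$, and take $A\subset\partial W\times0$ as the concordance.

The exterior $E\subset Z$ is stably parallelizable. A meridian $\mu\subset\partial E$ of $A$ crosses the two-sided hypersurface $W\cap E$ once. So this hypersurface defines a map $g\colon E\to S^1$ of degree one on $\mu$. Apply Fact C. The surgeries change $E$ and $U$, whose names we keep, but they do not touch $\partial U$, $D$ or $A$.

Now $\pi_1(E)\cong\mathbb Z$ is generated by $\mu$. By the relative Hurewicz theorem, $H_i(E)=0$ for $1<i<j$, and
$$\pi_j(E)=\pi_{j+1}(g)\longrightarrow H_{j+1}(g)=H_j(E)$$
is onto.

We recover $U$ from $E$ by filling in $A\times D^2$ and $D$. Up to homotopy, this attaches a 2-cell along $\mu$, followed by cells of dimensions $n+2$ and $n+3$. The 2-cell kills $\pi_1$ and leaves $H_i$ unchanged for $i\ge2$. The other two cells have dimension greater than $j$. Hence $U$ is $(j-1)$-connected and $H_j(E)\to H_j(U)$ is onto, which proves (2).

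Finally, $U$ is a $(j-1)$-connected $2j$-manifold bounded by a sphere, so Poincaré duality gives (1). ∎

## 4. A necessary condition for realizing odd-dimensional pairs

**Proposition 4.1.** *If $n$ is odd and $(K_1,K_2)$ is realizable, then $(*)$ holds.*

*Proof.* Let $S_1,S_2\subset S^{n+4}$ realize the pair, with intersection $M$. Choose Seifert hypersurfaces $G_i$ for $S_i$ in general position. Then $W=G_1\cap G_2$ is a compact $(n+2)$-manifold. Its boundary is the union along $M$ of
$$F_1=S_1\cap G_2\qquad\text{and}\qquad F_2=G_1\cap S_2.$$

Regard everything as lying in $\mathbb R^{n+4}$. The normal vectors of $G_1$ and $G_2$ frame $W$. On $F_i$, this framing is the restriction of the framing of $S_i=\partial G_i$.

A closed component of $F_i$ bounds a compatibly framed region of $S_i$, and we remove that component by gluing a copy of the region to $W$. After this, and after discarding closed components of $W$, each $F_i$ is a Seifert hypersurface for $K_i$ with the framing of §2. Taking a collar of $M$ as $A$, we see that $F_1$ and $F_2$ are framed cobordant. Theorem 2.2 gives $(*)$. ∎

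## 5. Realizing even-dimensional pairs

**Proposition 5.1.** *If $n$ is even, then every pair of $n$-knots is realizable.*

*Proof.* Kervaire proved that every even-dimensional knot bounds a smoothly embedded disc in $D^{n+3}$ [K, Théorème III.6]. So $K_1$ and $K_2$ are concordant to the unknot, and hence to each other, in $S^{n+2}\times[0,1]$. This is a concordance in $U=D^{n+3}$, with $D$ a smaller concentric ball. Lemma 3.2 realizes the pair in $\partial(D^{n+3}\times D^2)=S^{n+4}$. ∎

Propositions 3.1, 4.1 and 5.1 together prove Theorem 1.2.

## References

[Br] W. Browder, *Surgery on simply-connected manifolds*, Springer, 1972.

[CN] A. Conway and M. Nagel, *Stably slice disks of links*, arXiv:1901.01393.

[CS] S. Cappell and J. Shaneson, *The codimension two placement problem and homology equivalent manifolds*, Ann. of Math. 99 (1974), 277–348.

[K] M. Kervaire, *Les nœuds de dimensions supérieures*, Bull. Soc. Math. France 93 (1965), 225–271.

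[KM] M. Kervaire and J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963), 504–537.

[L] J. Levine, *Knot cobordism groups in codimension two*, Comment. Math. Helv. 44 (1969), 229–244.

[M] J. Milnor, *Lectures on the h-cobordism theorem*, Princeton University Press, 1965.

[MK] J. Milnor and M. Kervaire, *Bernoulli numbers, homotopy groups, and a theorem of Rohlin*, Proc. Internat. Congress Math. 1958, 454–458.

[O1] E. Ogasa, *Intersectional pairs of n-knots, local moves of n-knots, and their associated invariants of n-knots*, Math. Res. Lett. 5 (1998), 577–582. Numbering refers to the expanded version, arXiv:1803.03496.

[O2] E. Ogasa, *The intersection of spheres in a sphere and a new geometric meaning of the Arf invariant*, arXiv:math/0003089.

[O3] E. Ogasa, *The intersection of three spheres in a sphere and a new application of the Sato–Levine invariant*, Proc. Amer. Math. Soc. 126 (1998), 3109–3116.

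[W] C. T. C. Wall, *Surgery on compact manifolds*, 2nd ed., Amer. Math. Soc., 1999.
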